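\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bR}{\mathbf R}
\newcommand{\grad}{\operatorname{grad}}
\allowdisplaybreaks[3]

\begin{document}
\title{\Large\textbf{Multi-Hamiltonian structure of the kinetic equation for soliton gas with a general interaction kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinetic equation for dense soliton gas and its delta-functional reductions are known to have a local Hamiltonian structure when the interaction kernel is equivalent to a difference kernel. We treat general symmetric kernels. For reductions with $n\ge3$ Jordan blocks we classify all non-degenerate first-order Hamiltonian structures with any finite number of nonlocal terms, and prove that they are mutually compatible. For the full integro-differential equation we construct a linear space of compatible Poisson brackets, parametrised by two arbitrary functions of the spectral parameter. In particular, the full KdV soliton gas equation is bi-Hamiltonian, with one local operator and one operator with a single nonlocal term.
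\end{abstract}

\tableofcontents

\section{Introduction}

The kinetic equation for dense soliton gas \cite{El,EK}, which is also the basic equation of generalised hydrodynamics \cite{Do}, reads
\begin{equation}\label{gas}
f_t+(sf)_x=0,\qquad s(\eta)=S(\eta)+\int G(\eta,\mu)f(\mu)[s(\mu)-s(\eta)]\,d\mu .
\end{equation}
The unknown $f(\eta,x,t)$ is the density of solitons with spectral parameter $\eta$. The free velocity $S$ and the symmetric interaction kernel $G$ are given. The substitution $f=\sum_{i=1}^nu^i\,\delta(\eta-\eta^i)$ leads to the system \cite{PTE}
\begin{equation}\label{uv}
u^i_t=(u^iv^i)_x,\qquad \eta^i_t=v^i\eta^i_x,\qquad v^i=\xi^i+\sum_{k\ne i}\epsilon^{ik}u^k(v^k-v^i),
\end{equation}
where $\xi^i=-S(\eta^i)$ and $\epsilon^{ik}=G(\eta^i,\eta^k)$. Complete $\epsilon^{ik}$ to a symmetric matrix $\hat\epsilon$ with diagonal entries $\epsilon^{ii}=r^i$, defined by $\sum_k\epsilon^{ik}u^k=-1$, and put $\hat\beta=(\beta_{ik})=-\hat\epsilon^{-1}$. In the variables $(r,\eta)$, system (\ref{uv}) consists of $n$ Jordan blocks,
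\begin{equation}\label{J}
r^i_t=v^ir^i_x+p^i\eta^i_x,\qquad \eta^i_t=v^i\eta^i_x ,
\end{equation}
and $u^i=\sum_k\beta_{ik}$, $u^iv^i=\sum_k\beta_{ik}\xi^k$. Its integrability was proved in \cite{FP}.

Vergallo and Ferapontov \cite{VF} showed that a local Hamiltonian structure of (\ref{J}) exists precisely for the kernels
\begin{equation}\label{G}
G(\eta,\mu)=\phi(\eta)\phi(\mu)\,\gamma[a(\eta)-a(\mu)] .
\end{equation}
They also stated a criterion for structures of constant curvature, and found a multi-Hamiltonian form of the full equation for hard rods, $G={\rm const}$. Vergallo \cite{V} proved the necessity of that criterion and studied examples with one or two nonlocal terms, leaving the general criterion open. For the full equation, Bulchandani \cite{Bul} conjectured a nonlocal bracket on the basis of diagonal discretisations. Bonnemain, Caudrelier and Doyon \cite{BCD} constructed a Poisson bracket for generalised hydrodynamics, allowing also external forces. For equations (\ref{gas}) with symmetric kernel, their assumption on the phase shift amounts to (\ref{G}), and their bracket is local in $x$. To our knowledge, no compatible pair of brackets has been given for the full KdV or Lieb--Liniger equation.

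Our results are expressed through one construction. To a first-order operator in the spectral variable we attach a new symmetric kernel:
\begin{equation}\label{K}
X=\sigma(\eta)\partial_\eta-\tfrac12\chi(\eta),\qquad K_X(\eta,\mu)=-(X_\eta+X_\mu)\,G(\eta,\mu).
\end{equation}
Here $X_\eta$ and $X_\mu$ denote $X$ acting on the first and on the second argument. Writing $X=\phi\,\partial_a\circ\phi^{-1}$, we see that (\ref{G}) is the equation $K_X=0$. It turns out that every $X$ gives a Hamiltonian structure of the full equation, and that $K_X$ is its nonlocal part.

Section \ref{sec:red} deals with the reductions. Theorem \ref{main} describes all their first-order Hamiltonian structures for $n\geq3$, with any number $N$ of nonlocal terms. Theorem \ref{short} says that, for $G$ of infinite rank, all reductions admit a structure with at most $N$ nonlocal terms if and only if some $K_X$ is an analytic kernel of rank at most $N$. The case $N=0$ is (\ref{G}). We find all such $X$ for the KdV, DNLS and Lieb--Liniger gases, and all kernels with more than one local structure. Theorem \ref{cas} gives the Casimirs for every $n$.

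Section \ref{sec:full} deals with the full equation. Theorem \ref{full} provides a Poisson bracket for every $X$, with no condition of type (\ref{G}), and shows that all these brackets are compatible.

\section{Hamiltonian structures of delta-functional reductions}\label{sec:red}

In this section $I$ is an open interval, $S$ is analytic and non-constant on $I$, and $G\not\equiv0$ is analytic on the triangle $\eta<\mu$ in $I\times I$. All data are analytic on the domain $\eta^1<\dots<\eta^n$. We calculate at generic points, where $\det\hat\epsilon$, $u^i$, $p^i$, $\beta_{ij}$ and $v^i-v^j$ ($i\neq j$) do not vanish. A subscript ``$,i$'' denotes $\partial/\partial\eta^i$.

\subsection{Nonlocal operators, metrics and commuting flows}\label{sec:op}

Write (\ref{J}) as $R_t=AR_x$. We consider the operators introduced by Ferapontov \cite{F},
\begin{equation}\label{B}
B^{ab}=g^{ab}\partial_x-g^{ac}\Gamma^b_{cd}R^d_x+\big\la (WR_x)^a,\ \partial_x^{-1}(WR_x)^b\big\ra .
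\end{equation}
Here $g$ is a non-degenerate metric with Levi-Civita connection $\nabla$ and Christoffel symbols $\Gamma$. The affinor $W$ takes values in an $N$-dimensional space $V$ with a non-degenerate, possibly indefinite, scalar product $\la\,,\ra$. We put $W_e=\la e,W\ra$ for $e\in V$. After removing redundant terms we may assume that $W_e\ne0$ for $e\neq0$. The case $N=0$ gives local operators \cite{DN}. The case $N=1$, $W={\rm id}$ gives operators of constant curvature \cite{MF}.

An affinor $C$ is a \emph{Codazzi tensor} if it is $g$-symmetric and $(\nabla_\bx C)\by=(\nabla_\by C)\bx$. By \cite{F}, operator (\ref{B}) is Hamiltonian if and only if the $W_e$ are commuting Codazzi tensors and the curvature tensor $\mathcal R$ satisfies the Gauss equations
\begin{equation}\label{Gauss}
g(\mathcal R(\bx,\by)\bp,\bq)=\la g(W\by,\bp),g(W\bx,\bq)\ra-\la g(W\bx,\bp),g(W\by,\bq)\ra .
\end{equation}
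Equivalently, $g$ is induced by a local immersion $\bR$ into a pseudo-Euclidean space of dimension $2n+N$, with normals $\mathbf n_e$ such that $d\mathbf n_e=d\bR\circ W_e$ and $(\mathbf n_e,\mathbf n_{e'})=\la e,e'\ra$. The components of $\bR$ are the Casimir densities \cite{F,MN}.

A density $h(R)$ with $dh\circ W=dk$ generates the system with matrix $A=\nabla\nabla h+W_k$. In terms of the vector $\zeta=d\bR(\grad h)+\mathbf n_k$ this says
\begin{equation}\label{zeta}
d\zeta=d\bR\circ A,\qquad (\zeta,d\bR)=dh .
\end{equation}
The compatibility conditions of (\ref{zeta}) show that $R_t=AR_x$ is Hamiltonian with respect to $B$ if and only if $A$ is a Codazzi tensor commuting with $W$. Commuting Codazzi tensors generate commuting flows.

We use two published results. To state the first, let $E^{ij}=\epsilon^{ij}_{,j}$ for $i\ne j$, $E^{ii}=0$, and
$$
P_i=\sum_ju^jE^{ji},\qquad \theta^i=u^idr^i+P_i\,d\eta^i,\qquad \omega^i=u^id\eta^i .
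$$
Differentiation of $\hat\epsilon u=-(1,\dots,1)^T$ gives
\begin{equation}\label{du}
du=\hat\beta(\theta+E\omega).
\end{equation}

\noindent{\bf Metrics} \cite[Section 2.1]{VF}. The matrix $A$ of (\ref{J}) is a Codazzi tensor of $g$ if and only if
\begin{equation}\label{metric}
g=\sum_i\Big(\frac{2}{\sigma_i}\,\theta^i\omega^i-\frac{g_i}{\sigma_i^2}\,(\omega^i)^2\Big)
\end{equation}
with arbitrary functions $\sigma_i(\eta^i)\neq0$ and $g_i(r^i,\eta^i)$. (In \cite{VF}, $\sigma_i$ is called $s_i$.) The non-zero scalar products of the coframe are $g^{-1}(\theta^i,\theta^i)=g_i$ and $g^{-1}(\theta^i,\omega^i)=\sigma_i$.

\medskip
\noindent{\bf Commuting flows} \cite[Section 2]{FP}. These have the form (\ref{J}) with $v^i,p^i$ replaced by
\begin{equation}\label{flows}
w^i=\frac1{u^i}\sum_k\beta_{ik}\Phi^k,\qquad
q^i=\frac1{u^i}\Big(\sum_{k\ne i}\epsilon^{ik}_{,i}\,u^k(w^k-w^i)-r^i\nu^i+\Phi^i_{,i}\Big),
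\end{equation}
where $\nu^i=\nu^i(\eta^i)$, $\Phi^i=\Phi^i(\eta^1,\dots,\eta^n)$ and $\Phi^i_{,j}=\epsilon^{ij}\nu^j$ for $j\neq i$. System (\ref{J}) itself has $\Phi^i=\xi^i$, $\nu^i=0$.

\medskip
The equations solved by (\ref{metric}) contain $A$ only through invariants shared by all commuting flows \cite{VF,FP}. Hence every flow (\ref{flows}) is a Codazzi tensor of every metric (\ref{metric}).

\subsection{Solution of the Gauss equations}

\begin{theorem}\label{main}
Let $n\ge3$. Operator (\ref{B}) is a Hamiltonian structure of system (\ref{J}) if and only if $g$ has the form (\ref{metric}) with
$$
g_i=\varphi_i(\eta^i)(r^i)^2+\chi_i(\eta^i)r^i+\psi_i(\eta^i),
$$
$W$ has the form (\ref{flows}) with $V$-valued $\Phi^i,\nu^i$, and
\begin{align}
\la\Phi^i,\Phi^i\ra&=-\psi_i-\sum_{k\ne i}\varphi_k(\epsilon^{ik})^2,\label{gram1}\\
\la\Phi^i,\Phi^j\ra&=-(X_i+X_j)\epsilon^{ij}-\sum_{k\ne i,j}\varphi_k\epsilon^{ik}\epsilon^{jk},\qquad i\ne j,\label{gram2}
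\end{align}
where $X_i=\sigma_i\partial_{\eta^i}-\frac12\chi_i$. Any two of these structures are compatible.
\end{theorem}

For $N=0$ and for $W={\rm id}$ these are the conditions in Theorems 1 and 2 of \cite{VF}.

\medskip
\begin{proof}
By Section \ref{sec:op}, only the Gauss equations remain to be solved. Put $\rho_i=\partial_{r^i}$ and $\tau_i=\partial_{\eta^i}$, and let $\Pi_i$ be the plane they span. These planes are mutually orthogonal.

\medskip
\noindent{\bf Step 1: the sectional curvature $\mathcal K_i$ of $\Pi_i$.} An equivalent curvature component was calculated in \cite{VF}; we give a short derivation. Fix $i$ and drop it from $r,\eta,u,P,\sigma$. The metric induced on a leaf of $\Pi_i$ is $2\mathsf A\,dr\,d\eta+\mathsf C\,d\eta^2$, where
$$
\mathsf A=u^2/\sigma,\qquad \mathsf C=2uP/\sigma-u^2g_i/\sigma^2 .
$$
Its Gaussian curvature is $\frac1{2\mathsf A}\partial_r[(\mathsf C_r-2\mathsf A_\eta)/\mathsf A]$. Put $b=\beta_{ii}$ and $c=(\hat\beta E)_{ii}$. From (\ref{du}) and $\partial_r\beta_{kl}=\beta_{ki}\beta_{il}$ we have
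$$
u_r=bu,\quad u_\eta=bP+cu,\quad P_r=cu,\quad b_r=b^2,\quad c_r=bc .
$$
Therefore $(\mathsf C_r-2\mathsf A_\eta)/\mathsf A=-2(bP/u+c)+(2\sigma'-g_{i,r}-2bg_i)/\sigma$, and the curvature of the leaf is
$$
-u^{-2}\big(\tfrac12g_{i,rr}+b\,g_{i,r}+b^2g_i+2\sigma bc\big).
$$
Let $\perp$ denote the projection orthogonal to $\Pi_i$. Then
\begin{equation}\label{II}
(\nabla_{\rho_i}\rho_i)^\perp=0,\qquad \mathbf b_i:=(\nabla_{\rho_i}\tau_i)^\perp=-\frac u\sigma(\grad u)^\perp,\qquad
d\eta^j(\mathbf b_i)=-\frac{u\,\sigma_j\beta_{ij}}{\sigma\,u^j}\ne0\quad(j\ne i).
\end{equation}
By Gauss's formula for the leaf, $\mathcal K_i$ equals the curvature of the leaf minus
$$
\frac{g(\mathbf b_i,\mathbf b_i)}{\mathsf A^2}=u^{-2}\sum_{k\ne i}\big(g_k\beta_{ik}^2+2\sigma_k\beta_{ik}(\hat\beta E)_{ik}\big).
$$
On $\Pi_i$, equation (\ref{Gauss}) reads $\mathcal K_i=\la w^i,w^i\ra$. With $z_k=\beta_{ik}$, this becomes $\mathcal E=0$, where
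$$
\mathcal E=\tfrac12g_{i,rr}+z_ig_{i,r}+\sum_kg_kz_k^2+\sum_{k\ne l}\big(\sigma_k\epsilon^{kl}_{,k}+\sigma_l\epsilon^{kl}_{,l}\big)z_kz_l+\sum_{k,l}\la\Phi^k,\Phi^l\ra z_kz_l .
$$
Since $\partial_rz_k=z_iz_k$, we have $\partial_r\mathcal E=2z_i\mathcal E+\frac12g_{i,rrr}$. So each $g_i$ must be quadratic in $r^i$.

Put $t_k=\sum_{l\ne k}\epsilon^{kl}z_l$, so that $r^kz_k+\delta_{ik}=-t_k$. The first three terms of $\mathcal E$ then add up to $\sum_k(\varphi_kt_k^2-\chi_kz_kt_k+\psi_kz_k^2)$. Thus $\mathcal E$ is a quadratic form in $z$, whose matrix is the difference of the two sides of (\ref{gram1}), (\ref{gram2}). For fixed $\eta^1,\dots,\eta^n$ the vector $z$ ranges over an open set, because $r^k=-(\delta_{ik}+t_k)/z_k$ can be recovered from it. Hence the conditions of the theorem are equivalent to the Gauss equations on the planes $\Pi_i$.

\medskip
\noindent{\bf Step 2: the remaining Gauss equations follow.} Let $T(\bx,\by,\bp,\bq)$ be the difference of the two sides of (\ref{Gauss}). It has the symmetries of a curvature tensor. It also obeys the second Bianchi identity, because $W$ is Codazzi. For every commuting flow $C$,
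\begin{equation}\label{cyc}
T(\bx,\by,C\bz,\cdot)+T(\by,\bz,C\bx,\cdot)+T(\bz,\bx,C\by,\cdot)=0 .
\end{equation}
For the curvature tensor this is the usual consequence of the Codazzi equation, cf.\ \cite{DS}. For the right-hand side of (\ref{Gauss}) it follows from the symmetry of $CW_e$.

At a given point, the flows (\ref{flows}) with $\nu=0$ take arbitrary values $w^i,q^i$. So (\ref{cyc}) holds when $C$ is the projector onto $\Pi_k$, and when $C=\rho_k\otimes d\eta^k$.

The projectors give $T(\bx,\by,\bz,\cdot)=0$ for $\bz\in\Pi_k$ and $\bx,\by\perp\Pi_k$. Together with Step 1, this shows that $T$ vanishes whenever its first (or last) two arguments lie in the same plane. The only possible components are $T(\bx,\by,\bx',\by')$ with $\bx,\bx'\in\Pi_i$, $\by,\by'\in\Pi_j$, $i\ne j$. By the first Bianchi identity they are symmetric in $\bx,\bx'$ and in $\by,\by'$. Taking $C=\rho_i\otimes d\eta^i$ in (\ref{cyc}), with arguments $\rho_i,\by,\tau_i$, gives $T(\rho_i,\by,\rho_i,\by')=0$.

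If $\bx,\by,\bz$ are coordinate fields and $T(\cdot,\cdot,\bp,\bq)\equiv0$, the second Bianchi identity reduces to
\begin{equation}\label{bian}
\sum_{{\rm cyclic}\ \bx,\by,\bz}\big[T(\by,\bz,\nabla_\bx\bp,\bq)+T(\by,\bz,\bp,\nabla_\bx\bq)\big]=0 .
\end{equation}
Take $\bx=\bp=\rho_i$, $\by=\bq=\tau_i$ and $\bz\in\Pi_j$. By (\ref{II}), identity (\ref{bian}) becomes $2T(\rho_i,\bz,\tau_i,\mathbf b_i)=0$. So the symmetric form $T(\rho_i,\cdot,\tau_i,\cdot)$ on $\Pi_j$ has the $\Pi_j$-component of $\mathbf b_i$ in its kernel, and it vanishes on $(\rho_j,\rho_j)$. By (\ref{II}) that component and $\rho_j$ form a basis of $\Pi_j$, so the form is zero. Thus $T$ vanishes whenever one of its arguments is some $\rho_i$.

Finally, take distinct $i,j,k$ and put $(\bx,\by,\bz)=(\tau_i,\tau_j,\tau_k)$, $(\bp,\bq)=(\rho_i,\tau_j)$. The quantity $d\eta^i(\nabla_{\tau_k}\rho_i)$ is proportional to $g(\nabla_{\tau_k}\rho_i,\rho_i)$, which is zero because $\rho_i$ is null. Hence (\ref{bian}) reduces to $d\eta^k(\mathbf b_i)\,T(\tau_j,\tau_k,\tau_k,\tau_j)=0$. By (\ref{II}), $T=0$.

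\medskip
\noindent{\bf Step 3: compatibility.} Let $g,\tilde g$ be two metrics (\ref{metric}). The affinor $\tilde g^{ac}g_{cb}$ is a direct sum of the blocks
$$
\frac{\tilde\sigma_i}{\sigma_i}\Big[{\rm id}+\Big(\frac{\tilde g_i}{\tilde\sigma_i}-\frac{g_i}{\sigma_i}\Big)\rho_i\otimes d\eta^i\Big].
$$
Each block depends only on $(r^i,\eta^i)$, and its eigenvalue only on $\eta^i$. So the Nijenhuis tensor of this affinor vanishes. By \cite{Mok}, this is equivalent to the symbols $g^{ac}\Gamma^b_{cd}$ being linear along the pencil of contravariant metrics. Hence $B+\lambda\tilde B$ is again an operator (\ref{B}). Its data are $\sigma_i+\lambda\tilde\sigma_i$, $g_i+\lambda\tilde g_i$ and the space $V\oplus\tilde V$, with the second scalar product multiplied by $\lambda$. Conditions (\ref{gram1}), (\ref{gram2}) are preserved under this addition.
\end{proof}

\subsection{The number of nonlocal terms}

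The \emph{rank} of a kernel is the least number of terms in a representation $\sum a_k(\eta)b_k(\mu)$. For an analytic kernel it is the same on all rectangles in the triangle $\eta<\mu$, since it is at most $m$ exactly when $\det(\partial_\eta^k\partial_\mu^lG)_{0\le k,l\le m}\equiv0$.

\begin{lemma}\label{lem}
Let $\mathcal Yv=\sigma v'+cv+\int_{\eta_0}^\eta\Lambda(\eta,\lambda)v(\lambda)\,d\lambda$, where $\sigma,c,\Lambda$ are analytic and not all zero, and $\Lambda$ has finite rank. If $\mathcal Y$, acting on one argument, maps $G$ to a kernel of finite rank, then $G$ has finite rank.
\end{lemma}
\begin{proof}
If $\sigma=c=0$, we differentiate $\mathcal Yv$ until a non-zero local term $v\,\partial_\eta^k\Lambda|_{\lambda=\eta}$ appears. So we may assume that the local part is non-zero. Write $\Lambda=\sum a_k(\eta)b_k(\lambda)$. On a subinterval where the leading coefficient has no zeros, $\mathcal Yv=0$ is a system of linear ODEs for $v$ and the integrals $\int b_kv$. So $\mathcal Y$ has finite-dimensional kernel, and the preimage of a finite-dimensional space is finite-dimensional.
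\end{proof}

\begin{theorem}\label{short}
Let $G$ have infinite rank.

(a) Let $n\ge3$. Every structure of Theorem \ref{main} with $N<2n$ has $\varphi_i=0$ and $\nu^i=0$. All $X_i$ are copies of one operator $X$, and
$$
K_X(\eta,\mu)=\la\Phi^i(\eta),\Phi^j(\mu)\ra\qquad (i<j,\ \eta<\mu).
$$
In particular, $K_X$ has rank at most $N$.

(b) The reductions with all $n\geq3$ possess structures with at most $N$ nonlocal terms if and only if, for some $X$ with $\sigma\not\equiv0$, $K_X$ extends to an analytic kernel on $I\times I$ of rank at most $N$.
\end{theorem}
\begin{proof}
(a) Differentiate (\ref{gram1}), written for the index $l$, with respect to $\eta^j$, $j\neq l$:
\begin{equation}\label{vphi}
\varphi_j\epsilon^{jl}_{,j}+\tfrac12\varphi_j'\epsilon^{jl}+\la\nu^j,\Phi^l\ra=0 .
\end{equation}
On a small box we have
\begin{equation}\label{Phi}
\Phi^l=\Phi^l_0(\eta^l)+\sum_{k\ne l}\int_{\eta^k_0}^{\eta^k}G(\lambda,\eta^l)\nu^k(\lambda)\,d\lambda .
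\end{equation}
Insert this into (\ref{vphi}) and freeze all variables except $\eta^j,\eta^l$. Lemma \ref{lem} gives $\varphi_j=0$ and $\la\nu^j(\eta),\nu^j(\lambda)\ra=0$. So the span $L_j$ of the values of $\nu^j$ is isotropic.

For $e\in L_j$ the function $\la e,\Phi^l\ra$ is then independent of $\eta^j$, and (\ref{vphi}) yields $L_j\perp\Phi^l$ for $l\ne j$. Differentiating with respect to $\eta^k$, with $l\ne j,k$, we get $L_j\perp L_k$. Consequently, $\Lambda_j(\eta^j,\lambda)=\la\Phi^j,\nu^j(\lambda)\ra$ depends only on the variables shown. By (\ref{Phi}), condition (\ref{gram2}) becomes
$$
(\hat X_j+\hat X_l)\,G(\eta^j,\eta^l)=-\la\Phi^j_0(\eta^j),\Phi^l_0(\eta^l)\ra,\qquad
\hat X_jv=X_jv+\int_{\eta_0^j}^{\eta}\Lambda_j(\eta,\lambda)v(\lambda)\,d\lambda .
$$
For each pair $j<l$ this holds near any prescribed point of the triangle. Subtract the relations for the pairs $(j,n)$ and $(k,n)$. Lemma \ref{lem} shows that $X_j=X_k$ and $\Lambda_j=\Lambda_k$ for $j,k<n$. The pairs $(1,j)$ and $(1,k)$ give the same for $j,k>1$. As $n\ge3$, all $X_j$ equal one $X$ and all $\Lambda_j$ equal one $\Lambda$.

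Suppose that $\Lambda(\eta,\lambda)\ne0$ at some point. Put $e_j=\nu^j(\lambda)$, and let $e_j^*$ be a value of $\Phi^j$ with $\eta^j=\eta$. Then $\la e_j,e_k\ra=0$ and $\la e_j,e_k^*\ra=\Lambda(\eta,\lambda)\delta_{jk}$. These $2n$ vectors are independent, which contradicts $N<2n$.

So $\Lambda=0$, and each $e\in L_j$ is orthogonal to all $\Phi^l$ and $\nu^l$. Then $W_e=0$, whence $e=0$. Thus $\nu^j=0$ and $\Phi^j=\Phi^j(\eta^j)$, and (\ref{gram2}) is the stated identity.

(b) A symmetric kernel $K_X$ of rank $N$ can be written as $\la\Phi(\eta),\Phi(\mu)\ra$ with $\dim V=N$. The conditions of Theorem \ref{main} then hold with
\begin{equation}\label{std}
X_i=X,\qquad \varphi_i=0,\qquad \psi_i=-K_X(\eta^i,\eta^i),\qquad \Phi^i=\Phi(\eta^i),\qquad \nu^i=0 .
\end{equation}
Conversely, apply (a) with $n=2N+4$. All the kernels $\la\Phi^i(\eta),\Phi^j(\mu)\ra$, $i<j$, coincide with one analytic kernel $\tilde K$ on $I\times I$, which equals $K_X$ for $\eta<\mu$. It remains to see that $\tilde K$ is symmetric. The matrix $\la\Phi^{2k-1}(\eta),\Phi^{2l}(\mu)\ra$, $1\le k,l\le N+2$, has rank at most $N$. Its entries are $\tilde K(\eta,\mu)$ for $k\le l$ and $\tilde K(\mu,\eta)$ for $k>l$. If these two numbers were different, the differences of consecutive rows would be $N+1$ independent vectors.
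\end{proof}

\noindent{\bf Remark.} The bound $N<2n$ is sharp. Let $G=\gamma(\eta-\mu)$, and let $\mathcal G$ be an odd antiderivative of $\gamma$. Take a basis $e_j,e_j^*$ of $V=\mathbb R^{2n}$ whose only non-zero products are $\la e_j,e_j^*\ra=1$. The data $\sigma_i=1$, $g_i=0$, $\nu^i=e_i$ and $\Phi^i=e_i^*+\sum_{j\ne i}\mathcal G(\eta^j-\eta^i)e_j$ satisfy (\ref{gram1}), (\ref{gram2}), although $\nu^i\ne0$.

\subsection{Examples}\label{sec:ex}

\begin{proposition}\label{prop1}
For the KdV, DNLS and Lieb--Liniger gases, the operators $X$ that occur in Theorem \ref{short} are exactly those of Table 1. Here $Q\neq0$ is a rational function without poles on the spectral interval, and the rank of $K_X$ is the degree of $Q$.
\end{proposition}

\begin{center}
{\footnotesize Table 1. Operators $X$ with $K_X$ of finite rank. In the DNLS case $\eta=\cosh\hat\eta$, $\mu=\cosh\hat\mu$.}

\vspace{2mm}
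\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|l|l|l|}
\hline
gas & $G(\eta,\mu)$ & $X$ & $K_X(\eta,\mu)$\\ \hline
KdV & $\frac1{\eta\mu}\log\big|\frac{\eta-\mu}{\eta+\mu}\big|$ & $Q(\eta^2)(\eta\partial_\eta+1)$ & $-2\,\frac{Q(\eta^2)-Q(\mu^2)}{\eta^2-\mu^2}$\\ \hline
DNLS & $\frac1{\sinh\hat\eta\,\sinh\hat\mu}\log\big|\frac{\sinh((\hat\eta+\hat\mu)/2)}{\sinh((\hat\eta-\hat\mu)/2)}\big|$ & $Q(\eta)\big((1-\eta^2)\partial_\eta-\eta\big)$ & $-\frac{Q(\eta)-Q(\mu)}{\eta-\mu}$\\ \hline
Lieb--Liniger & $\frac{2a}{a^2+(\eta-\mu)^2}$ & ${\rm const}\cdot\partial_\eta$ & $0$\\ \hline
\end{tabular}
\end{center}

\begin{proof}
The three kernels have infinite rank, because the real or complex singularities of $G(\cdot,\mu)$ move with $\mu$.

For any analytic $Q$, the operators in the first two rows give $X_\eta G=2Q(\eta^2)/(\eta^2-\mu^2)$ and $X_\eta G=Q(\eta)/(\eta-\mu)$ respectively. This proves the formulae for $K_X$. A general $X$ differs from these operators by a function $c(\eta)$, which adds $-(c(\eta)+c(\mu))G$ to $K_X$. By Theorem \ref{short}(a), $K_X$ continues analytically to the diagonal, where $G$ has a logarithmic singularity. Hence $c=0$. The Taylor coefficients of $(Q(z)-Q(w))/(z-w)$ form a Hankel matrix. By Kronecker's theorem, it has rank $N$ exactly when $Q$ is rational of degree $N$.

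In the Lieb--Liniger case,
$$
-K_X=(\sigma(\eta)-\sigma(\mu))\,\partial_\eta G-\tfrac12(\chi(\eta)+\chi(\mu))\,G .
$$
Choose a basis, containing $1$, of the span of $1,\sigma,\chi$ over the field of complex rational functions of $\eta$. Expand $K_X(\cdot,\mu)$ in this basis. If $K_X$ has finite rank, the poles of the coefficients lie in a finite set independent of $\mu$. So the poles at $\eta=\mu+ia$ must cancel for generic $\mu$. For basis elements other than $1$, this forces the corresponding coefficients of $\sigma$ and $\chi$ to vanish, so $\sigma$ and $\chi$ are rational. The remaining coefficient gives $\sigma(\mu+ia)=\sigma(\mu)$, and then $\chi(\mu+ia)=-\chi(\mu)$. Thus $\sigma$ is constant and $\chi=0$.
\end{proof}

Constant $Q$ gives the local structures of \cite{VF}, and linear $Q$ gives structures of constant curvature. The Lieb--Liniger reductions with $n\geq3$ have no structure of non-zero constant curvature.

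For $n\geq3$, the examples in \cite{VF} other than the kernels of rank one have a single local structure. The next statement finds all exceptions to this.

\begin{proposition}\label{prop2}
Let $n\ge3$ and let $G$ have rank at least two. If (\ref{J}) has two independent local Hamiltonian structures, then near a generic point of $I$
$$
G=\pm\phi(\eta)\phi(\mu)\,|a(\eta)-a(\mu)|^k,\qquad k\neq0 .
$$
For such a kernel (with $\phi\,a'\neq0$) there are exactly three independent local structures.
\end{proposition}
\begin{proof}
A non-zero first-order operator in one argument cannot annihilate $G$. So for $N=0$ the proof of Theorem \ref{short}(a) shows that local structures correspond to non-zero $X$ with $K_X=0$. Such an $X$ is determined by $\sigma$.

Changing the variable and dividing $G$ by $\phi(\eta)\phi(\mu)$, we make the first operator equal to $\partial_\eta$. Then $G=\gamma(z)$ with $z=\mu-\eta$. Put $\ell=\gamma'/\gamma$; the rank assumption gives $\ell'\not\equiv0$. A second operator has non-constant $\sigma$ and satisfies
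\begin{equation}\label{two}
2(\sigma(\mu)-\sigma(\eta))\,\ell(z)=\chi(\eta)+\chi(\mu).
\end{equation}
Applying $\partial_\eta\partial_\mu$ and expanding about the midpoint of $\eta$ and $\mu$, we obtain
$$
-\frac{\ell''(z)}{\ell'(z)}=\frac{\sigma'(\eta)+\sigma'(\mu)}{\sigma(\mu)-\sigma(\eta)}=\frac2z+\frac{\sigma'''}{6\sigma'}\,z+\dots
$$
Hence $\sigma'''=m^2\sigma'$, where the real constant $m^2$ is determined by $G$. So there are at most three independent operators.

The middle expression now equals $m\coth(mz/2)$, understood as a limit if $m=0$. Therefore $\ell=\frac{km}2\coth(mz/2)+\ell_0$. Substitution into (\ref{two}) gives $\ell_0\sigma'=0$. Thus $\gamma$ is proportional to $|m^{-1}\sinh(mz/2)|^k$, which has the stated form with $a=m^{-1}\tanh(m\eta/2)$.

Conversely, $|\eta-\mu|^k$ is annihilated by $X_\eta+X_\mu$ for $X=\sigma\partial_\eta-\frac k2\sigma'$ and every quadratic polynomial $\sigma$.
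\end{proof}

\subsection{Casimirs and Hamiltonians}

Consider data satisfying (\ref{gram1}), (\ref{gram2}) with $\varphi_i=0$ and $\nu^i=0$, for instance (\ref{std}). Choose functions $\phi_i\neq0$, $\Psi^i$, $h_i$ of $\eta^i$ such that
$$
X_i\phi_i=0,\qquad X_i\Psi^i=\Phi^i,\qquad X_ih_i=\xi^i .
$$
Choose also functions $C_{ij}(\eta^i,\eta^j)$ such that
$$
X_iC_{ij}=\epsilon^{ij},\quad X_jC_{ij}=-\epsilon^{ij}-\la\Psi^i,\Phi^j\ra\quad(i\ne j),\qquad C_{ij}+C_{ji}=-\la\Psi^i,\Psi^j\ra .
$$
The first two equations are compatible by (\ref{gram2}). We solve them for $i<j$ and define $C_{ji}$ and $C_{ii}$ by the third; then $C_{ji}$ satisfies its two equations as well.

\begin{theorem}\label{cas}
For every $n\ge2$ these data define a Hamiltonian structure of (\ref{J}), with Hamiltonian density $h=\sum_iu^ih_i(\eta^i)$. Its $2n+N$ Casimir densities are
$$
U^i=\phi_iu^i,\qquad Z^i=\int\frac{d\eta^i}{\sigma_i\phi_i}+\frac1{\phi_i}\sum_jC_{ij}u^j,\qquad Y=\sum_ju^j\Psi^j\in V,
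$$
and $g=2\sum_idU^idZ^i+\la dY,dY\ra$.
\end{theorem}
\begin{proof}
Put $\varpi^i=\omega^i/\sigma_i$ and $\lambda^i=du^i+\frac12\chi_i\varpi^i$. For any function $k(\eta^i)$ we have $d(u^ik)=k\lambda^i+(X_ik)\varpi^i$. Eliminating $\theta$ from (\ref{metric}) by means of (\ref{du}), and using (\ref{gram1}), (\ref{gram2}), we find
\begin{equation}\label{gl}
g=\sum_{i,j}\big(-2\epsilon^{ij}\lambda^i\varpi^j+\la\Phi^i,\Phi^j\ra\varpi^i\varpi^j\big).
\end{equation}
On the other hand, the definitions and the relation $1+\sum_{j\ne i}\epsilon^{ij}u^j=-r^iu^i$ give
$$
dU^i=\phi_i\lambda^i,\quad
\phi_i\,dZ^i=\sum_j\big[C_{ij}\lambda^j-(\epsilon^{ij}+\la\Psi^i,\Phi^j\ra)\varpi^j\big],\quad
dY=\sum_j(\Psi^j\lambda^j+\Phi^j\varpi^j).
$$
In $2\sum dU^idZ^i+\la dY,dY\ra$ all terms containing $C$ or $\Psi$ cancel, leaving (\ref{gl}). So $\bR=(U,Z,Y)$ is an isometric immersion.

Let $F^i=u^iv^i$. By (\ref{uv}), the components of $\bR$ are conserved densities with fluxes
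$$
\zeta=\Big(\phi_iF^i,\ \ \phi_i^{-1}\big(h_i+\textstyle\sum_jC_{ij}F^j\big),\ \ \sum_jF^j\Psi^j\Big).
$$
For $Z^i$ this uses the linear system for $v^i$ and $(h_i/\phi_i)'=\xi^i/(\sigma_i\phi_i)$. Thus $d\zeta=d\bR\circ A$. Since $\hat\epsilon F=-\xi$, we also have $(\zeta,d\bR)=\sum_i(h_i\lambda^i+\xi^i\varpi^i)=dh$. These are relations (\ref{zeta}).

The same calculation applies to the flow $W_e$, with $\xi^i=\la e,\Phi^i\ra$ and $h_i=\la e,\Psi^i\ra$. It gives a vector $\zeta_e$ with $d\zeta_e=d\bR\circ W_e$ and $(\zeta_e,d\bR)=\la e,dY\ra$. Hence $\mathbf n_e=\zeta_e-(0,0,e)$ is normal. The relation for $C_{ij}+C_{ji}$ gives $(\mathbf n_e,\mathbf n_{e'})=\la e,e'\ra$. This is the immersion required in Section \ref{sec:op}.
\end{proof}

For the kernels (\ref{G}) and $N=0$ we obtain flat coordinates for all $n$,
$$
U^i=\phi(\eta^i)u^i,\qquad Z^i=\int^{\eta^i}\frac{a'}{\phi}\,d\eta+\sum_{j\ne i}U^j\,\mathcal G[a(\eta^i)-a(\eta^j)],
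$$
where $\mathcal G$ is an odd antiderivative of $\gamma$. In \cite{VF} the $Z^i$ were found for $n=2$.

\section{Hamiltonian structures of the full kinetic equation}\label{sec:full}

\subsection{Phase space}

Now $I$ is a compact interval, $S$ is smooth on $I$, and $G$ also denotes the integral operator with the symmetric kernel $G(\eta,\mu)$. We assume that, for every $k\ge0$, it maps the functions in $H^k(\mathbb R)$ supported in $I$ compactly into $H^k(I)$. This holds for all smooth kernels. It also holds for kernels $G_0+G_1\log|\eta-\mu|$ with smooth $G_0,G_1$, such as KdV and DNLS, and for $|\eta-\mu|^p$ with $p>-1$.

Let $f(x,\eta)$ be a smooth function on the plane with compact support in $\mathbb R\times I$, and put
$$
\kappa=1+Gf,\qquad \vartheta=f/\kappa .
$$
The phase space $\mathcal M$ consists of those $f$ for which, at every $x$, we have $\kappa>0$ and $1-\vartheta G$ is injective on $L^2(I)$. It is open and contains all sufficiently small $f$. By the Fredholm alternative in each Sobolev space, the operator
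$$
\beta=(1-\vartheta G)^{-1}\vartheta=\vartheta(1-G\vartheta)^{-1}
$$
is well defined on $\mathcal M$ and depends smoothly on $f$. It is symmetric, and it maps smooth functions to smooth functions supported in the support of $f$. It is the continuous counterpart of $\hat\beta$, built from the dressing operation of \cite{Do}.

We have $\beta1=f$. The second equation (\ref{gas}) reads $\kappa s=S+G(fs)$, so that $fs=\beta S$. The kinetic equation is therefore
\begin{equation}\label{gas2}
f_t=-\partial_x(\beta S).
\end{equation}
We consider smooth functionals on $\mathcal M$ whose variational derivatives lie in $C^\infty(\mathbb R\times I)$ and depend smoothly on $f$. Smoothness is tested on the Fr\'echet spaces of functions with support in a fixed rectangle. The operator $\partial_x^{-1}$ is the convolution with $\frac12{\rm sgn}\,x$, which is skew-symmetric.

\subsection{Compatible Poisson brackets}

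Let $X$ be an operator (\ref{K}) with smooth coefficients and let $X^*$ be its formal adjoint. Then $K_X$ is the kernel of the symmetric operator $-(XG+GX^*)$, which we also denote by $K_X$. Define
\begin{equation}\label{BX}
\mathcal B_X=\partial_x\,\beta X+X^*\beta\,\partial_x-\partial_x\,\beta K_X\,\partial_x^{-1}\beta\,\partial_x,\qquad
\{F,H\}_X=\iint\frac{\delta F}{\delta f}\,\mathcal B_X\frac{\delta H}{\delta f}\,dx\,d\eta .
\end{equation}

\begin{theorem}\label{full}
For every $X$, formula (\ref{BX}) defines a Poisson bracket on $\mathcal M$. It depends linearly on $X$, so all these brackets are compatible. If $h(\eta)$ solves $Xh=-S$, which is always possible when $\sigma$ has no zeros, then the kinetic equation (\ref{gas}) takes the form
$$
f_t=\mathcal B_X\frac{\delta H}{\delta f},\qquad H=\iint h(\eta)f\,dx\,d\eta .
$$
\end{theorem}
\begin{proof}
If $h$ does not depend on $x$, then $\mathcal B_Xh=\partial_x(\beta Xh)$. Comparison with (\ref{gas2}) proves the last statement. Skew-symmetry, the Leibniz rule and linearity in $X$ are clear. We prove the Jacobi identity.

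\medskip
\noindent{\bf Step 1: reduction to first variations.} Let $a,b$ be the variational derivatives of $F,H$, and let $D$ denote the derivative with respect to $f$. By the symmetry of second variations, the variational derivative of $\{F,H\}_X$ is $Da[\mathcal B_Xb]-Db[\mathcal B_Xa]$ plus a term coming from the variation of $\beta$. That term is a smooth function, because
$$
\delta\beta=(1+\beta G)\,\delta\vartheta\,(1+G\beta),\qquad \delta\vartheta=(\delta f-\vartheta\,G\delta f)/\kappa .
$$
So our class of functionals is closed under the bracket. In the cyclic sum of the Jacobi identity the second variations cancel in pairs. The value of this sum at $f$ therefore depends only on the three variational derivatives at $f$. It suffices to prove the identity for a family of functionals whose variational derivatives at each $f$ fill $C^\infty(\mathbb R\times I)$.

\medskip
\noindent{\bf Step 2: another form of the bracket.} For $a\in C^\infty(\mathbb R\times I)$ put
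$$
J_a=\beta a_x,\qquad \hat a=a+G\partial_x^{-1}J_a .
$$
Since $\beta=\vartheta+\vartheta G\beta$, we have $J_a=\vartheta\hat a_x$. Integration by parts gives
\begin{equation}\label{alt}
\iint a\,\mathcal B_Xb=\iint\big(J_b\,Xa-J_a\,Xb+J_a\,K_X\partial_x^{-1}J_b\big)
=\iint\vartheta\,\big(\hat b_x\,X\hat a-\hat a_x\,X\hat b\big).
\end{equation}
The second equality uses $\iint J_b\,XG\partial_x^{-1}J_a=-\iint J_a\,GX^*\partial_x^{-1}J_b$.

\medskip
\noindent{\bf Step 3: the family of functionals.} Let $y=x+G\partial_x^{-1}f$. This is the change of variable that maps (\ref{gas}) to free transport \cite{DSY}. We have $y_x=\kappa>0$, and $\kappa=1$ for large $|x|$. So $(x,\eta)\mapsto(y,\eta)$ is a diffeomorphism of $\mathbb R\times I$. For $\alpha\in C^\infty(\mathbb R\times I)$ define
$$
\ell_\alpha(f)=\iint\alpha(y(x,\eta),\eta)\,f(x,\eta)\,dx\,d\eta .
$$
Write $\tilde\alpha(x,\eta)=\alpha(y(x,\eta),\eta)$, so that $f\alpha_y=\vartheta\tilde\alpha_x$. Since $\delta y=G\partial_x^{-1}\delta f$, the variational derivative of $\ell_\alpha$ is
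$$
a=\tilde\alpha-G\partial_x^{-1}(\vartheta\tilde\alpha_x).
$$
Then $\vartheta a_x=(1-\vartheta G)(\vartheta\tilde\alpha_x)$, which gives $J_a=\vartheta\tilde\alpha_x$ and $\hat a=\tilde\alpha$. Conversely, given $f$ and any $a$, we can choose $\alpha$ so that $\tilde\alpha=\hat a$. The variational derivative of $\ell_\alpha$ at $f$ is then $a$. So the $\ell_\alpha$ form a family of the kind required in Step 1.

Now substitute $\tilde\alpha_x=\kappa\alpha_y$ and $X\tilde\alpha=X\alpha+\sigma y_\eta\alpha_y$ into (\ref{alt}). The terms with $y_\eta$ cancel, and we obtain
$$
\{\ell_{\alpha_1},\ell_{\alpha_2}\}_X=\ell_{[\alpha_1,\alpha_2]},\qquad
[\alpha_1,\alpha_2]=(X\alpha_1)\,\partial_y\alpha_2-(X\alpha_2)\,\partial_y\alpha_1 .
$$

\medskip
\noindent{\bf Step 4: $[\,,]$ is a Lie bracket.} This is an instance of a construction in \cite{GD}, and it is easy to check. Suppose that $\sigma$ has no zeros, and let $X\phi=0$, $\phi\ne0$. Then
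$$
\phi^{-1}[\phi\alpha_1,\phi\alpha_2]=\sigma\phi\,(\partial_\eta\alpha_1\,\partial_y\alpha_2-\partial_\eta\alpha_2\,\partial_y\alpha_1),
$$
and every bivector on the plane is Poisson. For general $X$, the Jacobi identity thus holds for $X+\lambda\partial_\eta$ with all large $\lambda$. It is polynomial in $\lambda$, so it holds at $\lambda=0$.
\end{proof}

The functionals $\iint hf$ commute in all these brackets. They satisfy the Lenard--Magri relations $\mathcal B_Xh_2=\mathcal B_{X'}h_1$ whenever $Xh_2=X'h_1$.

If $K_X=0$, the operator $\mathcal B_X$ is local in $x$. For a difference kernel and $X=\partial_\eta$ it is, up to normalisation, the bracket of \cite{BCD}. If $K_X=\la\Phi(\eta),\Phi(\mu)\ra$ has rank $N$, an integration by parts shows that the nonlocal part of $\mathcal B_Xb$ is
$$
\Big\la(\beta\Phi)_x,\ \partial_x^{-1}\!\int(\beta\Phi)_x\,b\,d\mu\Big\ra .
$$
As in (\ref{B}), it consists of $N$ terms built from the kinetic flows $f_\tau=(\beta\Phi)_x$.

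The coefficient of $\partial_x$ in $\mathcal B_X$ is $\beta X+X^*\beta-\beta K_X\beta$. The metrics (\ref{std}) of the reductions are its discrete versions. Indeed, inverting (\ref{gl}) shows that the scalar product of the differentials of $\sum_iu^ik(\eta^i)$ and $\sum_iu^il(\eta^i)$ is
$$
k^T\hat\beta\,(Xl)+(Xk)^T\hat\beta\,l-k^T\hat\beta\hat K\hat\beta\,l,\qquad \hat K^{ij}=K_X(\eta^i,\eta^j),
$$
where $k,l,Xk,Xl$ stand for the vectors of values at $\eta^1,\dots,\eta^n$.

\subsection{Examples}

\noindent{\bf Example 1: KdV gas.} Here $S=4\eta^2$ and $I\subset(0,\infty)$. Take $X_0=\eta\partial_\eta+1$ and $X_1=\eta^2X_0$. By Table 1, $K_{X_0}=0$ and $K_{X_1}=-2$. The compatible operators are
\begin{align*}
\mathcal B_0b&=\partial_x(\beta X_0b)+X_0^*\beta b_x,\\
\mathcal B_1b&=\partial_x(\beta X_1b)+X_1^*\beta b_x+2\,\partial_x\Big(f\,\partial_x^{-1}\!\int f\,b_x\,d\mu\Big),
\end{align*}
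and the full kinetic equation is
$$
f_t=\mathcal B_0\frac{\delta}{\delta f}\Big(-\frac43\iint\eta^2f\Big)=\mathcal B_1\frac{\delta}{\delta f}\Big(-4\iint f\Big).
$$
The first Hamiltonian is the one predicted in the concluding section of \cite{VF}. Every rational $Q$ of degree $N$ in Table 1 gives a further compatible operator with $N$ nonlocal terms. The DNLS gas is treated in the same way.

\medskip
\noindent{\bf Example 2: Lieb--Liniger gas.} Here $S=\eta$. The operators $X=\partial_\eta$ and $X=1$ give a compatible pair, with $h=-\eta^2/2$ and $h=-\eta$. The first bracket is local. The second has $K_X=-2G$, of infinite rank.

\medskip
\noindent{\bf Example 3: hard rods.} For $G=-a$ and $S=\eta$, the same two operators give $K_X=0$ and $K_X=2a$. This agrees with the Hamiltonians and the nonlocal terms of the two hard-rod examples in \cite{VF}.

\medskip
\noindent{\bf Example 4: power-law kernels.} For $G=|\eta-\mu|^p$ with $p>-1$, the operators $X=\sigma\partial_\eta-\frac p2\sigma'$ with $\sigma=1,\eta,\eta^2$ give three compatible local brackets for the full equation.

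\section{Concluding remarks}

Condition (\ref{G}) is thus a condition for locality only. The full kinetic equation is multi-Hamiltonian whether or not it holds, and $K_X$ measures the failure of locality, both for the full equation and for its reductions.

Three points remain open. For $n=2$ the conditions of Theorem \ref{main} are necessary, by Step 1 of its proof, but we have proved their sufficiency only in the case covered by Theorem \ref{cas}. For the full equation we have constructed a family of brackets, and we do not claim that it contains all of them. Finally, the sinh-Gordon kernel of \cite{VF} has a double pole on the diagonal. It is covered by Section \ref{sec:red}, but not by the analytic assumptions of Section \ref{sec:full}.

\end{document}
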